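# An elementary proof of the De Lellis–Ghiraldin–Maggi compactness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the compactness theorem of De Lellis, Ghiraldin and Maggi for Plateau's problem, under its original hypotheses and with all its conclusions. We use neither Preiss' theorem nor any other rectifiability criterion, no sets of finite perimeter, and no quoted isoperimetric inequality. Rectifiability follows by writing the remainder of the monotonicity inequality at two nearby centres. The density bounds follow by projecting a sphere along its meridians.

## 1. Introduction

### The theorem

Let $n\ge1$, let $H\subset\mathbb R^{n+1}$ be closed, and put $\Omega=\mathbb R^{n+1}\setminus H$ and $d(x)=\operatorname{dist}(x,H)$. Balls $B_r(x)$ are open, $B_r=B_r(0)$, and $\omega_n$ is the volume of the unit ball of $\mathbb R^n$.

Let $F\subset\Omega$ be relatively closed, and let $B=B_r(x)$ with $r<d(x)$. The *cone competitor* for $F$ in $B$ is
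$$(F\setminus B)\cup\{\lambda x+(1-\lambda)z:\ z\in F\cap\partial B,\ 0\le\lambda\le1\}.$$
A *cup competitor* is a set $(F\setminus B)\cup(\partial B\setminus A)$, where $A$ is a connected component of $\partial B\setminus F$.

A family $\mathcal P$ of relatively closed subsets of $\Omega$ is a *good class* if the following holds. For every $F\in\mathcal P$, every $x\in F$, a.e. $r\in(0,d(x))$, and every cone or cup competitor $L$ for $F$ in $B=B_r(x)$,
$$\inf\{\mathcal H^n(F'):\ F'\in\mathcal P,\ F'\setminus\overline B=F\setminus\overline B\}\le\mathcal H^n(L).$$

**Theorem** ([6, Theorem 2]). *Let $\mathcal P$ be a good class with $m_0=\inf_{F\in\mathcal P}\mathcal H^n(F)<\infty$. Let $K_j\in\mathcal P$ be countably $\mathcal H^n$-rectifiable sets with $\mathcal H^n(K_j)\to m_0$. Then a subsequence of $\mu_j=\mathcal H^n\llcorner K_j$ converges weakly\* in $\Omega$ to a measure $\mu$, and, with $K=\operatorname{spt}\mu\setminus H$:*

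1. *For every $x\in K$, the ratio $r^{-n}\mu(B_r(x))$ is nondecreasing on $(0,d(x))$, and*
$$\theta(x):=\lim_{r\downarrow0}\frac{\mu(B_r(x))}{\omega_nr^n}\ge1.$$
2. *$K$ is countably $\mathcal H^n$-rectifiable and $\mu=\theta\,\mathcal H^n\llcorner K$.*

*In particular, $\mathcal H^n(K)\le\liminf_j\mathcal H^n(K_j)$.*

This is the main result of [6], where it is applied to the Plateau problems of Harrison–Pugh and David. We do not revisit those applications.

### Earlier proofs

The original proof [6] obtains a lower density bound from cups and monotonicity from cones. It then deduces rectifiability from Preiss' theorem [13]. For the bound $\theta\ge1$ it uses the relative isoperimetric inequality on spherical caps, compactness of sets of finite perimeter, and the sharp isoperimetric inequality on the sphere.

The simplest alternative we know is due to De Lellis, De Rosa and Ghiraldin [5]. It takes the lower density bound from [6]. It replaces Preiss' theorem by an argument using De Giorgi's structure theorem, slicing of sets of finite perimeter, and isoperimetric inequalities. That argument needs no cones and covers anisotropic energies. However, it assumes a stronger cup comparison, in which $A$ is enlarged to a class of points that can be joined *through the ball*. Under this hypothesis it gives the conclusions above other than monotonicity; see [5, Section 2].

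There are also versions in arbitrary codimension. The one in [7] uses Preiss' theorem, and the one in [8] uses an extension of Allard's rectifiability theorem. Both assume comparison with Lipschitz deformations, which is not among the hypotheses here.

### What is new

The statement is that of [6]. The proof has two new ingredients.

* **Rectifiability from the cone comparison.** In [6] the coarea factor is bounded by $1$ and discarded. We keep it, which gives a remainder term in the monotonicity inequality. The triangle inequality, applied to the remainders at two centres, then places almost all of $K$ on countably many Lipschitz graphs (Step 3). This replaces Preiss' theorem in [6] and the finite perimeter argument in [5].
* **Both density bounds from one projection.** Either every meridian of a sphere meets a given closed set, or the two poles lie in the same component of its complement. This dichotomy gives the sharp constant in $\theta\ge1$. The same projection gives the rough isoperimetric bound needed at the start (Section 2).

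Several underlying ideas are borrowed. The use of weak limits, cones and cups, and the differential inequality in Step 2, come from [6]. The remainder term is classical for stationary varifolds [1, 14], and matrix-valued limit measures appear in [3]. Using monotonicity at two centres is familiar from Allard's Lipschitz approximation [1], from Lin's work on harmonic maps [12], and from cone splitting [4]. Averaging over the centre of a projection goes back to Federer and Fleming [10]. Estimate (2) below is the usual potential estimate [11, Lemma 7.12].

### Standard facts used

Besides basic measure theory, including weak\* compactness and Lebesgue differentiation for Radon measures, we use three textbook facts. All three are also used in [6].

**(F1) Area and coarea formulas** ([2, Theorems 2.91 and 2.93], [9, 3.2.22]). Let $F\subset\mathbb R^{n+1}$ be a countably $\mathcal H^n$-rectifiable Borel set of finite measure, with unit normal $\nu$. For Borel $h\ge0$,
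$$\int_0^\infty\!\!\int_{F\cap\partial B_t}h\,d\mathcal H^{n-1}\,dt=\int_Fh\,\gamma\,d\mathcal H^n,\qquad \gamma(y)=\sqrt{1-\frac{(\nu(y)\cdot y)^2}{|y|^2}}.$$
For a.e. $t$, the slice $F\cap\partial B_t$ is countably $\mathcal H^{n-1}$-rectifiable with finite measure, and the cone joining it to $0$ has area $\frac tn\mathcal H^{n-1}(F\cap\partial B_t)$.

**(F2) Density comparison** ([2, Theorem 2.56]). Let $\mu$ be a Radon measure and $E$ a Borel set. If $\limsup_{r\downarrow0}\mu(B_r(x))/(\omega_nr^n)\in[a,b]\subset(0,\infty)$ for all $x\in E$, then $a\mathcal H^n(E)\le\mu(E)\le2^nb\,\mathcal H^n(E)$.

**(F3) Rectifiable measures have tangent planes** ([2, Theorem 2.83(i)]). Let $\mu=\vartheta\,\mathcal H^n\llcorner F$ be a finite measure, with $F$ countably $\mathcal H^n$-rectifiable. For $\mu$-a.e. $x$ there is a unit vector $e$ such that the measures $E\mapsto r^{-n}\mu(x+rE)$ converge weakly\* to $\vartheta(x)\,\mathcal H^n\llcorner e^\perp$ as $r\downarrow0$.

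## 2. A lemma on the sphere

Let $S=\partial B_1\subset\mathbb R^{n+1}$, and let $\sigma=n\omega_n$ be the $\mathcal H^{n-1}$-measure of an equator. For $m>0$, call a compact set $J\subset S$ an *$m$-barrier* if $\mathcal H^{n-1}(J)<\infty$ and
$$\mathcal H^n(S\setminus A)\ge m\quad\text{for every component $A$ of }S\setminus J.$$
A barrier is $\mathcal H^n$-null, so $\pm p\notin J$ for a.e. $p\in S$.

**Lemma.**

(a) *There is $c_1=c_1(n)>0$ such that $\mathcal H^{n-1}(J)\ge c_1m^{1-1/n}$ for every $m$-barrier $J$.*

(b) *Given $m,\tau>0$ and $e\in S$, there is a continuous $g:S\to[0,\infty)$ such that $g\le1+\tau$ on $S\cap e^\perp$ and $\int_Jg\,d\mathcal H^{n-1}\ge\sigma$ for every $m$-barrier $J$.*

*Proof.* Given a pole $p\in S$, write each $y\in S\setminus\{\pm p\}$ as
$$y=u\cos\alpha+p\sin\alpha,$$
with longitude $u=\ell_p(y)\in S\cap p^\perp$ and latitude $\alpha\in(-\frac\pi2,\frac\pi2)$. A *meridian* is a closed half circle from $p$ to $-p$. In these coordinates $d\mathcal H^n=\cos^{n-1}\!\alpha\,d\alpha\,d\mathcal H^{n-1}(u)$. Put
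$$w(s)=(1-s^2)^{(1-n)/2},\qquad\text{so that}\qquad w(y\cdot p)=\cos^{1-n}\alpha .$$

We need two estimates. First, $\ell_p$ is the orthogonal projection onto $p^\perp$ followed by normalization, so it is $\lambda^{-1}$-Lipschitz on $\{\cos\alpha\ge\lambda\}$. Cutting a compact set $Z\subset S\setminus\{\pm p\}$ into thin bands of latitude gives
$$\mathcal H^{n-1}(\ell_p(Z))\le\int_Zw(y\cdot p)\,d\mathcal H^{n-1}(y).\tag{1}$$

Second, for a Borel set $E\subset S$ of positive measure,
$$\int_Ew(y\cdot p)\,d\mathcal H^n(y)\le(\pi\sigma+1)\,\mathcal H^n(E)^{1/n}.\tag{2}$$
Indeed, the latitudes with $\cos\alpha<\lambda$ have total length at most $\pi\lambda$, so they contribute at most $\pi\lambda\sigma$. The rest of $E$ contributes at most $\lambda^{1-n}\mathcal H^n(E)$. Take $\lambda=\mathcal H^n(E)^{1/n}$.

(a) Let $W(p)=\int_Jw(y\cdot p)\,d\mathcal H^{n-1}(y)$. Call $p$ *clear* if $\pm p\notin J$ and $W(p)<\sigma/2$. If $p$ is clear, then by (1) the meridians from $p$ that miss $J$ cover more than half of $S$. Their union is a connected subset of $S\setminus J$ containing $p$. Any two such unions intersect, so some component $A$ of $S\setminus J$ contains all clear points. (If there are none, take any component.)

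Thus $W\ge\sigma/2$ a.e. on $E=S\setminus A$. By Fubini's theorem and (2), with $y$ and $p$ exchanged,
$$\frac\sigma2\,\mathcal H^n(E)\le\int_EW\,d\mathcal H^n\le(\pi\sigma+1)\,\mathcal H^n(E)^{1/n}\,\mathcal H^{n-1}(J).$$
Since $\mathcal H^n(E)\ge m$, this proves (a).

(b) Put $\kappa(s)=(1+\pi\sigma|s|/m)\,w(s)$. We claim that every $m$-barrier $J$ satisfies
$$\int_J\kappa(y\cdot p)\,d\mathcal H^{n-1}(y)\ge\sigma\qquad\text{whenever }\pm p\notin J.\tag{3}$$
If every meridian meets $J$, this follows from (1), because $\kappa\ge w$.

Otherwise both poles lie in one component $A$ of $S\setminus J$. Consider a point of $S\setminus A$ at latitude $\beta$. The meridian arc from it to a nearest pole must meet $J$, so its longitude lies in $\ell_p(J\cap\{|\alpha|\ge|\beta|\})$. By (1), Fubini's theorem and $2|\alpha|\le\pi|\sin\alpha|$,
$$\begin{aligned}
m\le\mathcal H^n(S\setminus A)&\le\int_{-\pi/2}^{\pi/2}\mathcal H^{n-1}\big(\ell_p(J\cap\{|\alpha|\ge|\beta|\})\big)\,d\beta\\
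&\le\int_J2|\alpha|\,w(y\cdot p)\,d\mathcal H^{n-1}(y)\le\pi\int_J|y\cdot p|\,w(y\cdot p)\,d\mathcal H^{n-1}(y).
\end{aligned}$$
Multiplying by $\sigma/m$ gives (3).

Now choose $\delta\in(0,1)$ with $\kappa\le1+\tau$ on $[-\delta,\delta]$. Let $D=S\cap B_\delta(e)$ and
$$g(y)=\frac1{\mathcal H^n(D)}\int_D\kappa(y\cdot p)\,d\mathcal H^n(p).$$
Averaging (3) over $p\in D$ gives $\int_Jg\,d\mathcal H^{n-1}\ge\sigma$. If $y\perp e$, then $|y\cdot p|\le\delta$ for $p\in D$, so $g(y)\le1+\tau$.

Finally, replacing $\kappa$ by $\min(\kappa,M)$ in the definition of $g$ gives a continuous function. It differs from $g$ by at most $\mathcal H^n(D)^{-1}\int_S(\kappa(y\cdot p)-M)^+\,d\mathcal H^n(p)$. This bound does not depend on $y$, and it tends to $0$ as $M\to\infty$ because $\kappa(y\cdot p)$ is integrable by (2). Hence $g$ is continuous. ∎

## 3. Proof of the theorem

### Setup

We may assume that all the numbers $\varepsilon_j=\mathcal H^n(K_j)-m_0$ are finite; they tend to $0$. Let $\nu_j$ be a unit normal to $K_j$. After passing to a subsequence,
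$$\mu_j\overset{*}{\rightharpoonup}\mu,\qquad(\nu_j\otimes\nu_j)\,\mu_j\overset{*}{\rightharpoonup}Q\,\mu\qquad\text{in }\Omega,$$
where $\mu$ is finite and $Q$ is a Borel field of positive semidefinite symmetric matrices of trace $1$. The second limit has this form because it is a positive semidefinite matrix-valued measure with trace $\mu$. Write
$$q_y(v)=v\cdot Q(y)v,\qquad\text{so that}\qquad0\le q_y(v)\le|v|^2.$$

**Centring.** Fix $x\in K$. Competitors are available only in balls centred on $K_j$. Since $x\in\operatorname{spt}\mu$, there are $x_j\in K_j$ with $x_j\to x$. Translate $K_j$ by $-x_j$, and translate $\mu$ and $Q$ by $-x$. Both convergences persist in $B_d$, where $d=d(x)$. We call this *centring at $x$*.

Every competitor $L$ allowed by the good class property satisfies $\mathcal H^n(K_j)\le\mathcal H^n(L)+\varepsilon_j$. Cancelling the part outside the ball, we get after centring, for a.e. $t<d(x_j)$,
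$$\mu_j(B_t)\le\frac tn\,\mathcal H^{n-1}(K_j\cap\partial B_t)+\varepsilon_j,\tag{4}$$
$$\mu_j(B_t)\le\mathcal H^n(\partial B_t\setminus A)+\varepsilon_j\quad\text{for every component $A$ of }\partial B_t\setminus K_j.\tag{5}$$
Note that $d(x_j)\to d$.

We shall twice let $j\to\infty$ in an inequality on an annulus $B_r\setminus B_s$ with $0<s<r<d$. We do so first when $\mu(\partial B_s)=\mu(\partial B_r)=0$, which excludes only countably many radii. The resulting inequality extends to all $s$ and $r$ by approximating both from below.

### Step 1. Cones give monotonicity with a remainder

Centre at $x\in K$. Multiply (4) by $nt^{-n-1}$ and integrate over $(s,r)$. Using Fubini's theorem on the left and (F1) on the right, we get, for large $j$,
$$\frac{\mu_j(B_s)}{s^n}-\frac{\mu_j(B_r)}{r^n}+\int_{B_r\setminus B_s}\frac{d\mu_j}{|y|^n}\le\int_{B_r\setminus B_s}\frac{\gamma_j\,d\mu_j}{|y|^n}+\frac{\varepsilon_j}{s^n},$$
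where $\gamma_j$ is the coarea factor of $K_j$. We have
$$1-\gamma_j\ge\frac{1-\gamma_j^2}2=\frac{(\nu_j\cdot y)^2}{2|y|^2}.$$
Letting $j\to\infty$ and undoing the translation, we obtain, for $0<s<r<d(x)$,
$$\frac12\int_{B_r(x)\setminus B_s(x)}\frac{q_y(y-x)}{|y-x|^{n+2}}\,d\mu(y)\le\frac{\mu(B_r(x))}{r^n}-\frac{\mu(B_s(x))}{s^n}.\tag{6}$$

So the density ratio is nondecreasing, and $\theta(x)$ exists and is finite. Letting $s\downarrow0$ in (6) also shows that, for every $x\in K$,
$$\frac1{r^{n+2}}\int_{B_r(x)}q_y(y-x)\,d\mu(y)\le2\Big(\frac{\mu(B_r(x))}{r^n}-\omega_n\theta(x)\Big)\longrightarrow0\quad\text{as }r\downarrow0.\tag{7}$$

### Step 2. Cups give a lower density bound

Centre at $x\in K$. Put $f(t)=\mu(B_t)>0$ and $J_{j,t}=S\cap t^{-1}K_j$. Since $\liminf_j\mu_j(B_t)\ge f(t)$, inequality (5) shows that
$$\text{for a.e. }t<d,\quad J_{j,t}\text{ is an }\frac{f(t)}{2t^n}\text{-barrier for all large }j.\tag{8}$$
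For continuous $g:S\to[0,\infty)$, the coarea formula, Fatou's lemma and weak\* convergence give
$$\int_s^rt^{n-1}\Big(\liminf_j\int_{J_{j,t}}g\,d\mathcal H^{n-1}\Big)dt\le\int_{B_r\setminus B_s}g\Big(\frac y{|y|}\Big)\,d\mu(y).\tag{9}$$

Take $g=1$. By (8) and part (a) of the Lemma,
$$f(r)-f(s)\ge\frac{c_1}2\int_s^rf(t)^{1-1/n}\,dt.$$
Hence the nondecreasing function $f^{1/n}$ has derivative at least $c_1/(2n)$ almost everywhere. With $c_0=(c_1/(2n))^n$, it follows that
$$\mu(B_r(x))\ge c_0r^n\qquad\text{for all }x\in K,\ 0<r<d(x).\tag{10}$$

### Step 3. Two centres give rectifiability

For $x\in K$ and $0<r<d(x)$, define a seminorm on $\mathbb R^{n+1}$ by
$$N_{x,r}(v)^2=\frac1{\mu(B_r(x))}\int_{B_r(x)}q_y(v)\,d\mu(y).$$
It satisfies $N_{x,r}(v)\le|v|$. Put $a=(n+2)^{-1/2}$ and $\eta=2^{-n-6}c_0a^2$, and let $e_1,\dots,e_{n+1}$ be the standard basis. For $1\le i\le n+1$ and integers $k\ge1$, let $G_{i,k}$ be the set of $x\in K$ with $d(x)>1/k$ such that
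$$N_{x,r}(e_i)\ge a\quad\text{and}\quad\int_{B_r(x)}q_y(y-x)\,d\mu(y)\le\eta\,r^{n+2}\qquad\text{for all }0<r\le1/k.$$

These sets cover $\mu$-almost all of $K$. Indeed, the second condition holds for small $r$ by (7). At a Lebesgue point $x$ of $Q$ we have $N_{x,r}(e_i)^2\to Q_{ii}(x)$. Since the trace is $1$, some $i$ satisfies $Q_{ii}(x)\ge1/(n+1)>a^2$.

Let $x,z\in G_{i,k}$, put $v=z-x$ and $r=|v|$, and suppose $0<r\le1/(2k)$. Since $v=(y-x)-(y-z)$,
$$q_y(v)\le2q_y(y-x)+2q_y(y-z).$$
Integrate over $B_r(x)\subset B_{2r}(z)$ and use (10):
$$N_{x,r}(v)^2\le\frac{2\eta r^{n+2}+2\eta(2r)^{n+2}}{c_0r^n}\le\frac{a^2}4\,|v|^2.$$
Write $v=v_ie_i+v'$ with $v'\perp e_i$. Then
$$a|v_i|\le N_{x,r}(v_ie_i)\le N_{x,r}(v)+N_{x,r}(v')\le\frac a2\big(|v_i|+|v'|\big)+|v'|,$$
so $|v_i|\le(1+2/a)\,|v'|$.

Thus every subset of $G_{i,k}$ of diameter at most $1/(2k)$ lies on a Lipschitz graph over $e_i^\perp$. Consequently, countably many Lipschitz graphs cover $\mu$-almost all of $K$.

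By Steps 1 and 2, $c_0/\omega_n\le\theta<\infty$ everywhere on $K$. Applying (F2) to Borel subsets of $K\cap\{\theta\le b\}$, for $b\in\mathbb N$, shows that $\mu$ and $\mathcal H^n\llcorner K$ have the same null sets and that $\mathcal H^n(K)<\infty$. So $K$ is countably $\mathcal H^n$-rectifiable, and $\mu=\vartheta\,\mathcal H^n\llcorner K$ for some $\vartheta$ by the Radon–Nikodym theorem. By (F3), $\vartheta=\theta$ almost everywhere. This proves assertion 2.

### Step 4. The density is at least one

Centre at a point $x\in K$ where the rescalings of $\mu$ converge to $\theta(x)\,\mathcal H^n\llcorner e^\perp$ for some $e\in S$. By (F3), $\mu$-almost every point has this property. Given $\tau>0$, take $g$ from part (b) of the Lemma with $m=c_0/2$.

By (8) and (10), for a.e. $t<d$ the set $J_{j,t}$ is an $m$-barrier for all large $j$. So (9), with $s\downarrow0$, gives
$$\omega_nr^n=\int_0^r\sigma t^{n-1}\,dt\le\int_{B_r\setminus\{0\}}g\Big(\frac y{|y|}\Big)\,d\mu(y).$$
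Divide by $r^n$ and let $r\downarrow0$. The bounded function $\mathbf 1_{B_1\setminus\{0\}}(y)\,g(y/|y|)$ is continuous outside $\{0\}\cup S$, which is null for $\mathcal H^n\llcorner e^\perp$. Therefore
$$\omega_n\le\theta(x)\int_{B_1\cap e^\perp}g\Big(\frac y{|y|}\Big)\,d\mathcal H^n(y)\le(1+\tau)\,\omega_n\,\theta(x).$$
Since $\tau$ is arbitrary, $\theta\ge1$ holds $\mu$-almost everywhere, and hence on a dense subset of $K$.

Now let $x\in K$ be arbitrary and $0<r<d(x)$. Choose $z_k\in K$ with $z_k\to x$ and $\theta(z_k)\ge1$, and put $r_k=r-|x-z_k|$. For large $k$ we have $0<r_k<d(z_k)$, so monotonicity at $z_k$ gives
$$\mu(B_r(x))\ge\mu(B_{r_k}(z_k))\ge\omega_nr_k^n\longrightarrow\omega_nr^n.$$
Thus $\theta(x)\ge1$, which completes assertion 1. Finally,
$$\mathcal H^n(K)\le\mu(\Omega)\le\liminf_j\mu_j(\Omega)=\liminf_j\mathcal H^n(K_j).\qquad∎$$
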